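# Sharp rates for Markov transition densities: all smoothness levels, all singular value profiles, and diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Löffler and Picard found the minimax $L^2$ rate for an $s$-smooth transition density on $\mathbb T^d$ when $s\ge d$ and the singular values decay like $e^{-ck^{2/d}}$. We find the rate, up to constants, for every $s>0$ and every decay profile. One polynomial-time estimator attains all these rates without knowing $s$, the profile or the spectral gap. For a composition of two $s$-smooth Markov kernels, the same estimator has squared risk $O(n^{-2s/(2s+d)})$ with no decay assumption. We prove that this is the exact minimax rate for elliptic diffusions observed at low frequency, reversible or not. This answers a question of Löffler and Picard.

## 1. Setting and previous results

We observe $X_0,\dots,X_n$, $n\ge3$, from a Markov chain on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ with transition density $p$. Given an invariant density $\mu$, let $1=\lambda_0\ge\lambda_1\ge\cdots$ be the singular values of the transition operator on $L^2(\mu)$, with singular functions $u_k,v_k$. The loss is $\|\hat p-p\|_2^2$, and all rates refer to squared loss. Under smoothness $s$ alone the minimax rate is $n^{-s/(s+d)}$ [10].

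Löffler and Picard [11] study the class $\mathcal M(s)$ of stationary chains with
$$
0<p<C_2,\qquad c_\mu\le\mu\le C_\mu,\qquad \|\mu\|_{H^s}\le C_1,\qquad \lambda_1\le1-C_5,
$$
$$
\lambda_k\le C_3e^{-C_4k^{2/d}},\qquad \sum_k\lambda_k^2\big(\|u_k\|_{H^s}^2+\|v_k\|_{H^s}^2\big)\le C_6 .
$$
Their Theorem 2.2 states that, **for $s\ge d$**, the minimax rate is
$$
\psi_n=\big((\log n)^{d/2}/n\big)^{2s/(2s+d)} .
$$
Both their upper and lower bounds use $s\ge d$. Their estimator is tuned to $s$, and they remark that Lepski's method can remove this tuning. They ask whether $\psi_n$ is sharp for diffusions, and they leave non-reversible diffusions open.

To my knowledge this is still the best result for the problem. The closest other results are the following.

* Nickl [12, Theorems 3 and 4] treats reflected diffusions with generator $\operatorname{div}(f\nabla)$, which are reversible with known uniform invariant law. For $f\in H^{s-1}\cap C^2$ and $s>2d$ he obtains the rate $n^{-2s/(2s+d)}$ in *operator norm*, and points out the absence of the logarithm. His lower bound is in the $H^2\to H^2$ norm. The operator norm does not control the loss considered here.
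* Chhor, Klopp and Tsybakov [4] treat i.i.d. pairs with a density of finite rank, for $d=1$ and $s\le1$. They obtain adaptive $L^1$ rates that are optimal up to logarithmic factors.
* Low-rank chains on finite state spaces are treated in [17, 18].

## 2. New results

### Notation

We identify a kernel $g(x,y)$ with its integral operator on $L^2(dx)$. Thus $\|g\|_2$ is the Hilbert–Schmidt norm, and $\sigma_0(g)\ge\sigma_1(g)\ge\cdots$ are the singular values. Composition of kernels is written $\circ$. For a function $w$ on $\mathbb T^d$, $wg$ is the kernel $w(x)g(x,y)$.

Let $\mathcal T_j$ be the space of real trigonometric polynomials on $\mathbb T^d$ with frequencies $|\nu|_\infty<3^j/2$. Its dimension is $m_j=3^{jd}$. Let $\Pi_j$ be the orthogonal projection onto it, with $\Pi_{-1}=0$, and let $\Delta_j=\Pi_j-\Pi_{j-1}$.

Let $S_j$ denote the same Fourier truncation in all variables on a torus of any dimension. For kernels, $S_jg=\Pi_jg\Pi_j$ and
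$$
\|g-S_jg\|_2\le\|(I-\Pi_j)g\|_2+\|g(I-\Pi_j)\|_2\le2\|g-S_jg\|_2. \tag{1}
$$
We measure smoothness by
$$
\|g\|_{(s)}=\|g\|_2+\sup_{j\ge0}3^{js}\|g-S_jg\|_2 .
$$
This is the norm of the Besov space $B^s_{2,\infty}$, which contains $H^s$ and $C^s$ continuously. All function norms are normalised so that the constant $1$ has norm $1$.

### The classes and the rate

Fix $K,L>1$ and $\kappa\in(0,1)$. A *profile* is any sequence $1=a_0>a_1\ge a_2\ge\dots\ge0$. Put $\gamma=1-a_1$. Let $\mathcal P(s,a)$ be the set of transition densities having an invariant density $\mu$ such that
$$
p\le K,\qquad \|p\|_{(s)}\le L,\qquad \mu\ge\kappa,\qquad \lambda_k\le a_k\ \text{ for all }k.
$$
Define
$$
V_n(m)=\sum_{k=0}^{m-1}\min\Big(a_k^2,\frac mn\Big),\qquad R_n(s,a)=\inf_{m\ge1}\big\{m^{-2s/d}+V_n(m)\big\}.
$$
The term $k=0$ shows that $R_n(s,a)\ge n^{-2s/(2s+d)}$.

### The estimator

Put $N=n-2$, and let $J$ be the largest integer with $m_J(\log n)^2\le n$. Define the kernel $Y_j\in\mathcal T_j\otimes\mathcal T_j$ by
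$$
\langle u,Y_jv\rangle=\frac1N\sum_{i=3}^nu(X_{i-1})v(X_i),\qquad u,v\in\mathcal T_j .
$$
Split kernels into the rectangular frequency blocks
$$
B_j^+g=\Delta_jg\Pi_j,\qquad B_j^-g=\Pi_{j-1}g\Delta_j .
$$
The maps $B_j^\pm$ are mutually orthogonal projections, and $\sum_{l\le j}(B_l^++B_l^-)=S_j$.

Let $H_\tau$ delete all singular values that are at most $\tau$. With a constant $A_d$ fixed after Lemma 2, set
$$
\hat f=\sum_{j=0}^J\sum_\pm H_{\tau_j}(B_j^\pm Y_j),\qquad \tau_j=A_dK^2\sqrt{m_j/n}.
$$
Finally, put
$$
\hat\mu(x)=\int\hat f(x,y)\,dy,\qquad
\hat p(x,y)=\begin{cases}\hat f(x,y)/\hat\mu(x)\text{ clipped to }[0,K],&\hat\mu(x)>0,\\ 1,&\text{otherwise.}\end{cases} \tag{2}
$$
This is a matrix analogue of block thresholding [7]. It needs $O(\log n)$ singular value decompositions of size at most $n$. The only model parameter it uses is the bound $K$.

### Statements

**Theorem 1.** Let $s>0$ and let $a$ be any profile. There are constants $c,C>0$, depending only on $d,s,K,L,\kappa$, such that the following hold.

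**(a)** For every initial law,
$$
\sup_{p\in\mathcal P(s,a)}\mathbb E\|\hat p-p\|_2^2\le C\big(R_n(s,a)+e^{-c\gamma n}\big).
$$

**(b)** For stationary chains,
$$
\inf_{\tilde p}\sup_{p\in\mathcal P(s,a)}\mathbb P\big(\|\tilde p-p\|_2^2\ge cR_n(s,a)\big)\ge c .
$$

**(c)** There are $A',C'$, depending also on $\gamma$, with the following property. Fix $j\le J$, put $m=m_j$, and let $\check p$ be given by (2) with $\hat f$ replaced by $H_{A'\sqrt{m/n}}(Y_j)$. For $p\in\mathcal P(s,a)$, with probability at least $1-2\exp(-\min(m,\sqrt{n/m}))$,
$$
\|\check p-p\|_2^2\le C'\big(m^{-2s/d}+V_n(m)\big).
$$

The constants in (a) and (b) do not depend on $a$. So the bounds match even when the profile varies with $n$, provided $\gamma\ge(\log n)/(cn)$. Some cases:

| Profile | Order of $R_n(s,a)$ |
|---|---|
| rank $r$: $a_k=\frac12$ for $1\le k<r$, then $0$ | $\min\{(r/n)^{2s/(2s+d)},\,n^{-s/(s+d)}\}$ |
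| $a_k\asymp e^{-bk^\alpha}$ | $((\log n)^{1/\alpha}/n)^{2s/(2s+d)}$ |
| $a_k\asymp k^{-\beta}$, $\beta>\frac sd+\frac12$ | $n^{-2s\theta/(2s+d\theta)}$, where $\theta=1-\frac1{2\beta}$ |
| $a_k\asymp k^{-\beta}$, $0\le\beta\le\frac sd+\frac12$ | $n^{-s/(s+d)}$ |

To check these, note that $V_n$ is nondecreasing, so $R_n\asymp m^{-2s/d}$ at any $m$ with $V_n(m)\asymp m^{-2s/d}$. At that $m$, the order of $V_n(m)$ in the four cases is $\min(r,m)m/n$, $(\log n)^{1/\alpha}m/n$, $(m/n)^\theta$ and $m^2/n$.

**Corollary.** For **every $s>0$**, the risk of $\hat p$ on $\mathcal M(s)$ is $O(\psi_n)$. If $\mathcal M(s)$ is nonempty, $C_5<1$ and $C_6>2$, the matching lower bound holds in probability.

Part (c), applied with the least $m_j\ge(n/(\log n)^{d/2})^{d/(2s+d)}$, gives the rate $\psi_n$ with high probability for all $s>0$ and large $n$. When $s\ge d$ we have $m_j^3\le n$ for large $n$, so the failure probability is at most $2e^{-m_j}$. This recovers the probability bound in [11] as well.

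The next theorem shows that the Chapman–Kolmogorov structure alone reduces the effective dimension from $2d$ to $d$.

**Theorem 2.** Let $s>0$ and $p=g_1\circ g_2$, where $g_1,g_2$ are transition densities with $g_i\le K$ and $\|g_i\|_{(s)}\le L$. Suppose $p$ has an invariant density $\mu\ge\kappa$ and $\lambda_1\le1-\gamma$. Then, for every initial law and with constants as in Theorem 1,
$$
\mathbb E\|\hat p-p\|_2^2\le C\big(n^{-2s/(2s+d)}+e^{-c\gamma n}\big).
$$
If $p\ge\kappa$, the exponential term can be omitted.

For $s>1$ and $\Lambda>1$, let $\mathcal D(s)$ be the set of time-one transition densities of diffusions on $\mathbb T^d$ with generator
$$
\mathcal Lv=\tfrac12\operatorname{div}(\Sigma\nabla v)+F\cdot\nabla v .
$$
Here $\Sigma(x)\ge\Lambda^{-1}I$ is a symmetric matrix, and all entries of $\Sigma$ and $F$ have $C^{s-1}$ norm at most $\Lambda$. Reversibility is not assumed. For suitable $\Lambda$, this covers every uniformly elliptic equation $dX=b\,dt+\sigma\,dW$ with $\sigma\sigma^{\mathsf T}\in C^s$ and $b\in C^{s-1}$.

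**Theorem 3.** There are $K,c,C>0$, depending only on $d,s,\Lambda$, such that for every initial law
$$
\sup_{p\in\mathcal D(s)}\mathbb E\|\hat p-p\|_2^2\le Cn^{-2s/(2s+d)},
$$
and for stationary observations
$$
\inf_{\tilde p}\sup_{p\in\mathcal D(s)}\mathbb P\big(\|\tilde p-p\|_2^2\ge cn^{-2s/(2s+d)}\big)\ge c .
$$
The lower bound persists when $\mathcal D(s)$ is restricted to either of two reversible families:

* $dX=\nabla B(X)\,dt+dW$ with $\|B\|_{C^s}\le\Lambda$;
* $dX=\sigma(X)\,dW$ with scalar $\sigma$ and $\|\sigma^{\pm2}\|_{C^s}\le\Lambda$.

Thus $\psi_n$ is not sharp for diffusions: its logarithmic factor disappears.

*Remark.* Lemma 2.1 of [11] asks only for $\sigma^{\pm2},b\in C^{s-1}$, with $s>2$. When $b=0$ the invariant density is proportional to $\sigma^{-2}$, so smoothness $s$ requires one more derivative of $\sigma^2$. For the class exactly as written there, Theorem 3 gives the minimax rate with $s-1$ in place of $s$.

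## 3. An operator norm bound without mixing

In this section we assume only $p\le K$. We compare $Y_j$ with a *random* target:
$$
\bar\mu(x)=\frac1N\sum_{i=1}^Np(X_i,x)\le K,\qquad \bar f=\bar\mu p,\qquad Z_j=Y_j-S_j\bar f .
$$
The random factor $\bar\mu$ will cancel in the ratio (2).

Norm bounds without logarithmic loss are known for Markovian matrices under mixing conditions [14, 16]. We use instead a convex comparison with independent variables, in the spirit of the domination principles in [9].

**Lemma 1.** Let $\xi$ be a bounded measurable map from $\mathbb T^{2d}$ to a finite-dimensional real vector space. Put
$$
D_i=\xi(X_{i-1},X_i)-\mathbb E[\xi(X_{i-1},X_i)\mid X_0,\dots,X_{i-2}].
$$
Let $I$ be the set of even, or of odd, indices in $\{3,\dots,n\}$. For every convex real function $\phi$,
$$
\mathbb E\phi\Big(\sum_{i\in I}D_i\Big)\le\mathbb E\phi\Big(2K^2\sum_{i\in I}\varepsilon_i\xi(U_i)\Big),
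$$
where the $U_i$ are uniform on $\mathbb T^{2d}$, the $\varepsilon_i$ are uniform signs, and all are independent.

*Proof.* Let $W$ have a density at most $K^2$, and let $W'$ be an independent copy. The function $\psi(z)=\frac12(\phi(z)+\phi(-z))-\phi(0)$ is convex and nonnegative, and $\psi(0)=0$. Hence $K^2\psi(z)\le\psi(K^2z)$. By Jensen's inequality and convexity,
$$
\begin{aligned}
\mathbb E\phi(\xi(W)-\mathbb E\xi(W))&\le\mathbb E\phi(\xi(W)-\xi(W'))\le\phi(0)+\mathbb E\psi(2\xi(W))\\
&\le\phi(0)+K^2\,\mathbb E\psi(2\xi(U))\le\mathbb E\phi(2K^2\varepsilon\xi(U)).
\end{aligned}
$$

Given $X_0,\dots,X_{i-2}$, the pair $(X_{i-1},X_i)$ has density $p(X_{i-2},x)p(x,y)\le K^2$, and the earlier summands indexed by $I$ are determined. Take the $(\varepsilon_i,U_i)$ independent of the chain. Apply the displayed inequality conditionally to translates of $\phi$, replacing the $D_i$ one at a time from the last to the first. ∎

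**Lemma 2.** Let $m=m_j$ and $\max(2,\log m)\le q\le5\min(m,\sqrt{n/m})$. Then
$$
\big(\mathbb E\|Z_j\|_{\rm op}^q\big)^{1/q}\le C_dK^2\sqrt{m/n},
$$
where $C_d$ depends only on $d$.

We set $A_d=2eC_d$.

*Proof.* Let $\xi(x,y)$ be the operator on $\mathcal T_j$ with bilinear form $(u,v)\mapsto u(x)v(y)$. Then $Z_j=N^{-1}\sum_iD_i$. By Lemma 1 and Minkowski's inequality, it suffices to show that $G=\sum_{i\in I}\varepsilon_i\xi(U_i',U_i'')$ satisfies
$$
(\mathbb E\|G\|_{\rm op}^q)^{1/q}\le C\sqrt{mn}, \tag{3}
$$
where $U_i=(U_i',U_i'')$.

*Step 1: reduction to sparse matrices.* Put $M=3^j$. Partition $\mathbb T^d$ into $m$ cubes of side $1/M$ centred at the points $z_b\in M^{-1}\mathbb Z^d$. Write $x=z_{b(x)}+\theta(x)/(2M)$ with $\theta(x)\in[-1,1]^d$. For $u\in\mathcal T_j$, Taylor expansion gives
$$
u(x)=\sum_{\alpha\in\mathbb N_0^d}\frac{\theta(x)^\alpha}{\alpha!}\,u^{(\alpha)}_{b(x)},\qquad u_b^{(\alpha)}=(2M)^{-|\alpha|}\partial^\alpha u(z_b).
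$$
The frequencies in $\mathcal T_j$ are distinct modulo $M$. The discrete Parseval identity therefore gives
$$
\|u^{(\alpha)}\|_{\ell^2}=\sqrt m\,(2M)^{-|\alpha|}\|\partial^\alpha u\|_2\le\sqrt m\,(\pi/2)^{|\alpha|}\|u\|_2 .
$$
Expanding both $u$ and $v$, we obtain
$$
\|G\|_{\rm op}\le m\sum_{\alpha,\beta}\frac{(\pi/2)^{|\alpha|+|\beta|}}{\alpha!\,\beta!}\|G_{\alpha\beta}\|_{\rm op},\qquad
G_{\alpha\beta}=\sum_{i\in I}\varepsilon_i\theta(U_i')^\alpha\theta(U_i'')^\beta e_{b(U_i')}e_{b(U_i'')}^{\mathsf T}. \tag{4}
$$
Here $(e_b)$ is the standard basis of $\mathbb R^m$. The weights in the first sum add up to $e^{\pi d}$.

*Step 2: the sparse matrices.* Replace the signs in $G_{\alpha\beta}$ by standard Gaussians and call the result $\Gamma$. By Jensen's inequality, the $L^q$ norm of $\|G_{\alpha\beta}\|_{\rm op}$ is at most $\sqrt{\pi/2}$ times that of $\|\Gamma\|_{\rm op}$.

Given the $U_i$, the entries of $\Gamma$ are independent centred Gaussians. Entry $(b,b')$ has variance at most
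$$
N_{bb'}=\#\{i\in I:b(U_i')=b,\ b(U_i'')=b'\}.
$$
Let $R$ be the largest row or column sum of $(N_{bb'})$, and let $Q$ be its largest entry. The theorem of Bandeira and van Handel [2, Theorem 3.1] gives
$$
\mathbb E[\|\Gamma\|_{\rm op}\mid U]\le C\big(\sqrt R+\sqrt{Q\log m}\big).
$$
The norm is a $\sqrt Q$-Lipschitz function of the standardised entries. Gaussian concentration thus gives
$$
\mathbb E[\|\Gamma\|_{\rm op}^q\mid U]^{1/q}\le C(\sqrt R+\sqrt{qQ}).
$$

A binomial variable with mean $\nu$ exceeds $2\nu+t$ with probability at most $e^{-t}$, so its $L^q$ norm is at most $2\nu+q$. Since $q\ge\max(2,\log m)$, taking a maximum over at most $2m^2$ variables costs a bounded factor in $L^q$. Hence $\|R\|_{L^q}\le C(n/m+q)$ and $\|Q\|_{L^q}\le C(n/m^2+q)$. It follows that
$$
(\mathbb E\|G_{\alpha\beta}\|_{\rm op}^q)^{1/q}\le C\big(n/m+qn/m^2+q^2\big)^{1/2}\le C\sqrt{n/m}.
$$
Inserting this in (4) proves (3). ∎

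## 4. An oracle inequality

By the Eckart–Young theorem,
$$
\Phi_\tau(B):=\sum_k\min(\sigma_k(B)^2,\tau^2)=\min_T\{\|B-T\|_2^2+\tau^2\operatorname{rank}T\},
$$
and $T=H_\tau(B)$ is a minimiser. The second expression shows that $\Phi_\tau^{1/2}$ is 1-Lipschitz for $\|\cdot\|_2$. The first assertion of the next lemma is due to [3, 8].

**Lemma 3.** If $\|Z\|_{\rm op}\le\tau/2$, then $\|H_\tau(B+Z)-B\|_2^2\le4\Phi_\tau(B)$. For arbitrary $Z$ of rank at most $m$,
$$
\|H_\tau(B+Z)-B\|_2^2\le8\Phi_\tau(B)+18m(\|Z\|_{\rm op}-\tau/2)_+^2 .
$$

*Proof.* Let $\hat B=H_\tau(B+Z)$ have rank $\hat r$, and let $T$ have rank $r$. Minimality gives
$$
\|\hat B-B\|_2^2\le\|T-B\|_2^2+2\langle Z,\hat B-T\rangle+\tau^2(r-\hat r).
$$
If $\|Z\|_{\rm op}\le\tau/2$, then
$$
2\langle Z,\hat B-T\rangle\le\tau\sqrt{r+\hat r}\,\|\hat B-T\|_2\le\tau^2(r+\hat r)+\tfrac12\|\hat B-B\|_2^2+\tfrac12\|T-B\|_2^2 .
$$
So $\|\hat B-B\|_2^2\le3\|T-B\|_2^2+4\tau^2r$, which proves the first assertion.

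In general write $Z=Z'+Z''$, where $Z'$ is obtained by capping the singular values of $Z$ at $\tau/2$. Then $\|Z''\|_2^2\le m(\|Z\|_{\rm op}-\tau/2)_+^2$. The first assertion, with signal $B+Z''$, gives
$$
\|\hat B-B\|_2\le2\Phi_\tau(B+Z'')^{1/2}+\|Z''\|_2\le2\Phi_\tau(B)^{1/2}+3\|Z''\|_2 .
$$
Squaring finishes the proof. ∎

**Lemma 4.** Let $\hat p$ be obtained by (2) from any $\hat f\in L^2$. For every bounded function $w\ge0$ on $\mathbb T^d$,
$$
\|w(\hat p-p)\|_2\le3K\|\hat f-wp\|_2 .
$$

*Proof.* Where $\hat\mu>0$, we have $\hat\mu|\hat p-p|\le|\hat f-\hat\mu p|$. Since $p\le K$ and $|\hat p-p|\le K$, this gives
$$
w|\hat p-p|\le|\hat f-wp|+2K|\hat\mu-w| .
$$
The same bound holds where $\hat\mu\le0$, because there $w\le|\hat\mu-w|$. Finally, $\hat\mu-w=\int(\hat f-wp)\,dy$, so $\|\hat\mu-w\|_2\le\|\hat f-wp\|_2$. ∎

We need the standard product inequality, valid for all $s>0$ and pointwise products:
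$$
\|gh\|_{(s)}\le C\big(\|g\|_\infty\|h\|_{(s)}+\|h\|_\infty\|g\|_{(s)}\big). \tag{5}
$$
To see it, take the de la Vallée Poussin operator that fixes the range of $S_j$ and maps into the range of $S_{j+1}$. It is bounded on $L^2$ and $L^\infty$, uniformly in $j$. The image $g_j$ of $g$ therefore satisfies $\|g_j\|_\infty\le C\|g\|_\infty$ and $\|g-g_j\|_2\le C3^{-js}\|g\|_{(s)}$, and likewise for $h$. Now $g_jh_j$ lies in the range of $S_{j+2}$, and $gh-g_jh_j=g(h-h_j)+h_j(g-g_j)$.

**Lemma 5.** Suppose $p$ and a kernel $h$ are bounded by $K$ and have $\|\cdot\|_{(s)}$ norm at most $L$. Then
$$
\mathbb E\|\bar\mu h-S_j(\bar\mu h)\|_2^2\le Cm_j^{-2s/d}\qquad\text{for all }j\ge0.
$$

*Proof.* By (5) on $\mathbb T^{3d}$, the function $G(z,x,y)=p(z,x)h(x,y)$ has $\|G\|_{(s)}\le C$. We have $\bar\mu h=N^{-1}\sum_{i=1}^NG(X_i,\cdot)$, and each $X_i$ with $i\ge1$ has density at most $K$. By convexity, the expectation is at most
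$$
K\int\|G(z,\cdot)-S_j[G(z,\cdot)]\|_2^2\,dz\le K\|G-S_jG\|_2^2\le C3^{-2js}.\qquad∎
$$

**Proposition 6.** If $p\le K$ and $\|p\|_{(s)}\le L$, then for every initial law
$$
\mathbb E\|\bar\mu(\hat p-p)\|_2^2\le C\sum_{j\le J}\sum_\pm\mathbb E\,\Phi_{\tau_j}(B_j^\pm\bar f)+Cn^{-2s/(2s+d)} .
$$

*Proof.* We have $B_j^\pm Y_j=B_j^\pm\bar f+B_j^\pm Z_j$ and $\|B_j^\pm Z_j\|_{\rm op}\le\|Z_j\|_{\rm op}$. Thresholding preserves the range of each $B_j^\pm$. Orthogonality and Lemma 3 therefore give
$$
\|\hat f-\bar f\|_2^2\le8\sum_{j\le J}\sum_\pm\Phi_{\tau_j}(B_j^\pm\bar f)+36\sum_{j\le J}m_j(\|Z_j\|_{\rm op}-\tau_j/2)_+^2+\|\bar f-S_J\bar f\|_2^2 .
$$

For $j\le J$, Lemma 2 applies with $q=2+3\log m_j$, because $q\le3m_j$ and $q\le5\log n\le5\sqrt{n/m_j}$. Put $\eta=C_dK^2\sqrt{m_j/n}$, so that $\tau_j/2=e\eta$. Since $(x-e\eta)_+^2\le x^q(e\eta)^{2-q}$ for $x\ge0$,
$$
\mathbb E(\|Z_j\|_{\rm op}-\tau_j/2)_+^2\le\eta^2e^{2-q}=\eta^2m_j^{-3}.
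$$
So the middle sum has expectation at most $C/n$.

By Lemma 5, the last term has expectation at most $C(n/\log^2n)^{-2s/d}\le Cn^{-2s/(2s+d)}$. Now apply Lemma 4 with $w=\bar\mu$. ∎

No ergodicity has been used so far. It is needed only to remove the weight $\bar\mu$.

Suppose $\mu\ge\kappa$ and $\lambda_1\le1-\gamma$. For the stationary chain and $|g|\le K$, the Hoeffding inequality of Fan, Jiang and Sun [5, Theorem 1] bounds the probability below by $\exp(-\gamma Nt^2/(4K^2))$. For any initial law, the density of $X_1$ is at most $(K/\kappa)\mu$. Hence
$$
\mathbb P\Big(\frac1N\sum_{i=1}^Ng(X_i)-\int g\mu>t\Big)\le\frac K\kappa\exp\Big(-\frac{\gamma Nt^2}{4K^2}\Big). \tag{6}
$$
Taking $g=-p(\cdot,x)$ gives $\mathbb P(\bar\mu(x)<\kappa/2)\le Ce^{-c\gamma n}$ for almost every $x$. Split the integral in $x$ according to whether $\bar\mu(x)\ge\kappa/2$, and use $|\hat p-p|\le K$. This yields
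$$
\mathbb E\|\hat p-p\|_2^2\le4\kappa^{-2}\,\mathbb E\|\bar\mu(\hat p-p)\|_2^2+Ce^{-c\gamma n}. \tag{7}
$$
If $p\ge\kappa$, then $\bar\mu\ge\kappa$ and the last term is absent.

## 5. Upper bounds

### Proof of Theorem 1(a)

Fix any $j\ge0$, and let $T$ attain the minimum in $\Phi_{\tau_j}(S_j\bar f)$. To bound $\Phi_{\tau_l}(B_l^\pm\bar f)$, use the competitor $B_l^\pm T$ when $l\le j$, and $0$ when $l>j$. We have $\operatorname{rank}B_l^\pm T\le\operatorname{rank}T$ and $2\sum_{l\le j}\tau_l^2\le3\tau_j^2$. Orthogonality gives
$$
\sum_{l\le J}\sum_\pm\Phi_{\tau_l}(B_l^\pm\bar f)\le3\Phi_{\tau_j}(S_j\bar f)+\|\bar f-S_j\bar f\|_2^2 . \tag{8}
$$

Invariance implies $\mu\le K$. Comparing the norms of $L^2(\mu)$ and $L^2(dx)$ gives $\sigma_k(p)\le\sqrt{K/\kappa}\,a_k$. Hence $\sigma_k(S_j\bar f)\le K\sigma_k(p)\le Ca_k$. As $S_j\bar f$ has rank at most $m_j$,
$$
\Phi_{\tau_j}(S_j\bar f)\le CV_n(m_j). \tag{9}
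$$
By Lemma 5, the expectation of (8) is at most $C(V_n(m_j)+m_j^{-2s/d})$.

Since $a$ is nonincreasing, $V_n(lm)\le l^2V_n(m)$ for positive integers $l,m$. Given $m$, choose $j$ with $m\le m_j<3^dm$. This shows
$$
\inf_j\{V_n(m_j)+m_j^{-2s/d}\}\le9^dR_n(s,a).
$$
Proposition 6 and (7) finish the proof. ∎

### Proof of Theorem 1(c)

Put $f=\mu p$ and $q=2\min(m,\sqrt{n/m})$. By Lemma 2 and Markov's inequality, $\|Z_j\|_{\rm op}\le C\sqrt{m/n}$ outside an event of probability at most $e^{-q}$.

For unit vectors $u,v\in\mathcal T_j$, put
$$
g(z)=\iint p(z,x)p(x,y)u(x)v(y)\,dx\,dy.
$$
By Cauchy–Schwarz, $|g|\le K$. Also $\langle u,(\bar f-f)v\rangle=N^{-1}\sum_{i=1}^Ng(X_i)-\int g\mu$.

Apply (6) to all pairs $u,v$ in a $\frac14$-net of the unit sphere with at most $9^m$ points. The operator norm is at most twice the maximum over these pairs. So $\|S_j(\bar f-f)\|_{\rm op}\le C\sqrt{m/(\gamma n)}$ outside an event of probability at most $e^{-m}$.

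Off both events, $\|Y_j-S_jf\|_{\rm op}\le\tau/2$ for $\tau=A'\sqrt{m/n}$ with $A'$ large enough. Lemma 3 and the argument for (9) give $\|H_\tau(Y_j)-S_jf\|_2^2\le C'V_n(m)$. For the stationary chain $f=\mathbb E\bar f$, so Lemma 5 and Jensen's inequality give $\|f-S_jf\|_2^2\le Cm^{-2s/d}$. Apply Lemma 4 with $w=\mu$. ∎

### Proof of Theorem 2

We have $p\le K$. Inequality (1) and submultiplicativity of the Hilbert–Schmidt norm give $\|p\|_{(s)}\le3L^2$. So Lemma 5 and Proposition 6 apply.

Since $S_jg_i$ has rank at most $m_j$,
$$
m_j\sigma_{2m_j}(g_i)^2\le\|g_i-S_jg_i\|_2^2\le L^2m_j^{-2s/d}.
$$
Thus $\sigma_k(g_i)\le C(k+1)^{-s/d-1/2}$ for all $k$. The same bound holds for $\bar g=\bar\mu g_1$, because $\bar\mu\le K$.

Since $\bar f=\bar g\circ g_2$, the blocks factor as
$$
B_j^+\bar f=(\Delta_j\bar g)\circ(g_2\Pi_j),\qquad B_j^-\bar f=(\Pi_{j-1}\bar g)\circ(g_2\Delta_j).
$$
In each product, one factor is small and the other has decaying singular values.

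Put $\zeta_j=\|\Delta_j\bar g\|_2+\|g_2\Delta_j\|_2$. Lemma 5 at level $j-1$ gives $\mathbb E\zeta_j^2\le Cm_j^{-2s/d}$, and this bound is trivial for $j=0$. Now use $\sigma_{2k}(T\circ T')\le\sigma_k(T)\sigma_k(T')$ and $\sigma_k(T)\le(k+1)^{-1/2}\|T\|_2$. We get
$$
\sigma_k(B_j^\pm\bar f)\le C\zeta_j(k+1)^{-\beta},\qquad\beta=1+s/d .
$$
Consequently
$$
\Phi_{\tau_j}(B_j^\pm\bar f)\le C\int_0^\infty\min(\zeta_j^2x^{-2\beta},\tau_j^2)\,dx\le C\tau_j^2(\zeta_j/\tau_j)^{1/\beta},
$$
and also $\Phi_{\tau_j}(B_j^\pm\bar f)\le C\zeta_j^2$.

Put $m_*=n^{d/(2s+d)}$ and $\vartheta=(2s+d)/(2s+2d)<1$. Jensen's inequality gives
$$
\mathbb E\,\Phi_{\tau_j}(B_j^\pm\bar f)\le C\min\Big\{\frac{m_*}n\Big(\frac{m_j}{m_*}\Big)^{1-\vartheta},\ m_j^{-2s/d}\Big\}.
$$
Use the first bound when $m_j\le m_*$ and the second otherwise. Both sums are geometric, and their total is at most $Cn^{-2s/(2s+d)}$. Proposition 6 and (7) finish the proof. ∎

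## 6. Lower bounds

We use a version of Assouad's lemma that allows part of the cube to be discarded.

**Lemma 7.** Let $\Omega$ contain at least three quarters of a finite cube $\{-1,1\}^{\mathcal I}$. Let $p_w$, $w\in\Omega$, be transition densities with $\kappa\le p_w\le K$. Suppose that, for some weights $\omega_i\ge0$,
$$
\|p_w-p_{w'}\|_2^2\ge\sum_{i:w_i\ne w_i'}\omega_i\qquad\text{for all }w,w'\in\Omega.
$$
Suppose also that $\|p_w-p_{w'}\|_2^2\le C_0/n$ when $w,w'$ differ in one coordinate. Then, for stationary chains and some $c=c(K,\kappa,C_0)>0$,
$$
\inf_{\tilde p}\max_{w\in\Omega}\mathbb P_w\Big(\|\tilde p-p_w\|_2^2\ge c\sum_i\omega_i\Big)\ge c .
$$

*Proof.* By Doeblin's condition each chain has a unique invariant density, and it takes values in $[\kappa,K]$. For neighbours $w,w'$, the chain rule and $\mathrm{KL}\le\chi^2$ give
$$
\mathrm{KL}(\mathbb P_w,\mathbb P_{w'})\le\log(K/\kappa)+C_0K/\kappa=:D .
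$$
So the two error probabilities of any test between them sum to at least $\frac12e^{-D}$ [15, Lemma 2.6].

Let $\hat w\in\Omega$ minimise $\|\tilde p-p_w\|_2$. Then
$$
\ell_w:=\sum_i\omega_i\mathbf 1\{\hat w_i\ne w_i\}\le4\|\tilde p-p_w\|_2^2 .
$$
In each coordinate direction, at least $2^{|\mathcal I|}/4$ edges have both ends in $\Omega$. Averaging the testing bound over these edges shows that $\mathbb E_w\ell_w\ge\frac18e^{-D}\sum\omega_i$ for some $w$. Since $\ell_w\le\sum\omega_i$, we get $\ell_w\ge\frac1{16}e^{-D}\sum\omega_i$ with probability at least $\frac1{16}e^{-D}$. ∎

Fix $\varphi\in C_c^\infty((-\frac12,\frac12)^d)$ with $\int\varphi=0$ and $\|\varphi\|_2=1$. At level $j$, with $m=m_j$, the $m$ functions
$$
\varphi_b(y)=\sqrt m\,\varphi(3^j(y-z_b))
$$
are orthonormal and have disjoint supports.

### Proof of Theorem 1(b)

Let $j$ be the least index with $V_n(m_j)\ge m_j^{-2s/d}$, and put $m=m_j$. Since $V_n(1)=1/n$, we have $j\ge1$. By minimality,
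$$
R_n(s,a)\le2m_{j-1}^{-2s/d}=2\cdot9^sm^{-2s/d}.
$$
Choose $\rho\in(0,1]$ so that the numbers $t_k=\rho\min(a_k,\sqrt{m/n})$ satisfy $\sum_{k<m}t_k^2=m^{-2s/d}$.

Let $h_0=1,h_1,\dots,h_{m-1}$ be the real Fourier basis of $\mathcal T_j$, so $|h_k|\le\sqrt2$. For an $m\times m$ sign matrix $W$ and a small $\delta\in(0,1)$, define
$$
p_W(x,y)=1+\frac\delta{\sqrt m}\sum_{k,b}t_kW_{kb}\,h_k(x)\varphi_b(y). \tag{10}
$$
Let $\Omega$ be the set of $W$ such that
$$
\|W\|_{\rm op}\le C\sqrt m,\qquad \max_b\Big\|\sum_kt_kW_{kb}h_k\Big\|_\infty\le Cm^{-s/d}\sqrt{\log m}.
$$

For $C=C(d)$ large enough, a uniformly random $W$ satisfies each condition with probability at least $7/8$. The first follows from Hoeffding's inequality and a $\frac14$-net. For the second, Bernstein's inequality for trigonometric polynomials bounds each supremum by twice the maximum over a grid of $O(m)$ points. Hoeffding's inequality and a union bound over $O(m^2)$ sums then apply; this is the Salem–Zygmund argument. Thus $\Omega$ contains at least three quarters of the cube.

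We check that $p_W\in\mathcal P(s,a)$ for all $W\in\Omega$, once $\delta$ is small in terms of $d,s,K,L,\kappa$.

*Bounds.* We have $\int p_W(x,y)\,dy=1$. Since the $\varphi_b$ have disjoint supports,
$$
\|p_W-1\|_\infty\le C\delta m^{-s/d}\sqrt{\log m}\le C\delta
$$
for every $s>0$. So $p_W$, and hence its invariant density, takes values in $[\kappa,K]$.

*Smoothness.* We have $\|p_W-1\|_2=\delta3^{-js}$. Each derivative costs a factor $O(3^j)$ in $L^2$. Interpolation between integer orders gives $\|p_W-1\|_{H^s}\le C\delta$. Hence $\|p_W\|_{(s)}\le L$.

*Singular values.* Let $1\le k<m$. The constant term in (10), together with the terms of index less than $k$, has rank at most $k$, because $h_0=1$. The remaining terms have operator norm at most $\delta t_k\|W\|_{\rm op}/\sqrt m\le C\delta a_k$. So
$$
\lambda_k\le\sqrt{K/\kappa}\,\sigma_k(p_W)\le C\delta a_k\le a_k.
$$
For $k\ge m$ we have $\lambda_k=0$.

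Finally, $\|p_W-p_{W'}\|_2^2=\sum_{W_{kb}\ne W'_{kb}}\omega_{kb}$, where $\omega_{kb}=4\delta^2t_k^2/m\le4/n$. The weights sum to $4\delta^2m^{-2s/d}\ge cR_n(s,a)$. Lemma 7 completes the proof. ∎

### Proof of the Corollary

Put $a_k=\min(1-C_5,C_3e^{-C_4k^{2/d}})$ for $k\ge1$. Then $R_n(s,a)\le C\psi_n$, and $R_n(s,a)\asymp\psi_n$ if $C_5<1$.

For $p\in\mathcal M(s)$, the kernel
$$
g(x,y)=p(x,y)/\mu(y)=\sum_k\lambda_kv_k(x)u_k(y)
$$
is bounded by $C_2/c_\mu$. Since the $u_k$ are orthonormal in $L^2(\mu)$,
$$
\|(I-\Pi_j)g\|_2^2\le c_\mu^{-1}\sum_k\lambda_k^2\|(I-\Pi_j)v_k\|_2^2\le C3^{-2js}.
$$
The same holds in the other variable. By (1) and (5), $\|p\|_{(s)}\le C$. So $\mathcal M(s)\subset\mathcal P(s,a)$ for suitable $K,L,\kappa$, and the upper bound follows.

For the lower bound, use (10) with $t_0$ replaced by $0$. The original sequence has $t_1\ge a_1t_0$, so the total weight changes by a bounded factor.

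Now $p_W-1$ integrates to zero in each variable, so $\mu=1$. The singular triplets of $p_W$ are $(1,1,1)$ and those of $p_W-1$. Hence
$$
\sum_k\lambda_k^2(\|u_k\|_{H^s}^2+\|v_k\|_{H^s}^2)\le2+C\|p_W-1\|_{H^s}^2\le2+C\delta^2 .
$$
If $\mathcal M(s)$ is nonempty, then $c_\mu\le1\le\min(C_\mu,C_1,C_3)$ and $C_2>1$. So $p_W\in\mathcal M(s)$ for small $\delta$, and Lemma 7 applies as before. ∎

## 7. Diffusions

Let $P_t=e^{t\mathcal L}$ have kernel $p_t$. The adjoint generator is
$$
\mathcal L^*v=\operatorname{div}(\tfrac12\Sigma\nabla v-Fv).
$$
Write $\mathcal X^r=H^r$ for integer $r$, and $\mathcal X^r=C^r$ otherwise. We use three classical facts. Their constants are uniform over $\mathcal D(s)$.

**(F1)** There are $0<\kappa<1<K$ with $\kappa\le p_t\le K$ for $t\in[\frac16,1]$. This follows by summing Aronson's two-sided Gaussian bounds [1] over $\mathbb Z^d$.

**(F2)** The form of $-\mathcal L$ is bounded on $H^1$ and satisfies Gårding's inequality. So $P_t$ is analytic on $L^2$, and $\|\mathcal L^kP_t\|_{\rm op}\le C_k$ for $t\in[\frac16,1]$ and $k\ge0$ [13, Chapter 1].

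**(F3)** Let $v\in H^1$ be a bounded weak solution of $\mathcal Lv=g$ or $\mathcal L^*v=g$. Elliptic regularity [6, §§6.4, 8.3, 8.11 and Theorem 9.19] gives
$$
\begin{aligned}
\|v\|_{C^{1+\alpha}}&\le C(\|g\|_\infty+\|v\|_\infty)&&(0<\alpha<1,\ \alpha\le s-1),\\
\|v\|_{\mathcal X^{r+2}}&\le C(\|g\|_{\mathcal X^r}+\|v\|_\infty)&&(0\le r\le s-2).
\end{aligned}
$$

**Lemma 8.** For $t\in[\frac12,1]$, the kernels of $P_t$, $\mathcal LP_t$ and $\partial_lP_t$ are uniformly bounded, and $\|p_t\|_{(s)}\le C$.

*Proof.* Fix $y$ and put
$$
v_k=\mathcal L^kp_t(\cdot,y)=P_{t/3}\,\mathcal L^kP_{t/3}\,[p_{t/3}(\cdot,y)].
$$
By (F1), $P_{t/3}$ maps $L^2$ boundedly into $L^\infty$. Together with (F2), this gives $\|v_k\|_\infty\le C_k$.

Since $\mathcal Lv_k=v_{k+1}$, the first estimate in (F3) bounds every $v_k$ in $C^{1+\alpha}$. This proves the kernel bounds.

Write $s=r_0+2\ell$ with $r_0\in[0,2)$ and $\ell$ an integer. The same estimate bounds every $v_k$ in $\mathcal X^{r_0}$. Applying the second estimate $\ell$ times bounds $v_0=p_t(\cdot,y)$ in $\mathcal X^s$. The same argument with $\mathcal L^*$ bounds $p_t(x,\cdot)$ in $\mathcal X^s$. Now use (1). ∎

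### Upper bound in Theorem 3

We have $p_1=p_{1/2}\circ p_{1/2}$ and $p_1\ge\kappa$. By (F1) and Lemma 8, Theorem 2 applies, without its exponential term. ∎

### A two-sided stability estimate

For smooth positive functions $\mu,\chi$ with $\int\mu=1$, let
$$
\mathcal L_{\mu,\chi}=\frac1{2\mu}\operatorname{div}(\chi\nabla\,\cdot\,).
$$
This generator is self-adjoint on $L^2(\mu)$ and has invariant density $\mu$. It corresponds to $\Sigma=(\chi/\mu)I$ and $F=\chi\nabla\mu/(2\mu^2)$.

Call $(\mu,\chi)$ *admissible* if both functions are within $\delta_0$ of $1$ in $C^s$. We choose $\delta_0\le\frac12$ so small that the transition density then lies in $\mathcal D(s)$.

Duhamel's formula was used by Nickl [12] to bound information distances when $\mu$ is uniform. Here $\mu$ varies, and an integration by parts in time avoids any loss of derivatives.

**Lemma 9.** Let $p,\tilde p$ be the time-one densities of admissible pairs $(\mu,\chi)$ and $(\tilde\mu,\tilde\chi)$. Then
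$$
c\|\mu-\tilde\mu\|_2\le\|p-\tilde p\|_2\le C\big(\|\mu-\tilde\mu\|_2+\|\chi-\tilde\chi\|_2\big).
$$

*Proof. First inequality.* Put $\eta=\mu-\tilde\mu$ and $r=\int\tilde\mu(x)(p-\tilde p)(x,\cdot)\,dx$. Then $\|r\|_2\le C\|p-\tilde p\|_2$. Invariance and $\int\eta=0$ give
$$
\eta=\int\eta(x)\,(p(x,\cdot)-\kappa)\,dx+r .
$$
Thus $\|\eta\|_1\le(1-\kappa)\|\eta\|_1+\|r\|_1$. The same identity then gives
$$
\|\eta\|_2\le K\|\eta\|_1+\|r\|_2\le(K/\kappa+1)\|r\|_2.
$$

*Second inequality.* By the triangle inequality it suffices to change one function at a time. On smooth functions, Duhamel's formula reads
$$
\tilde P_1-P_1=\int_0^1\tilde P_{1-t}(\tilde{\mathcal L}-\mathcal L)P_t\,dt .
$$
The operators $P_t$ and $\tilde P_t$ are contractions on their weighted spaces, so they are uniformly bounded on $L^2$. Also, if $T$ has a bounded kernel and $g$ acts by multiplication, then $gT$ and $Tg$ have Hilbert–Schmidt norm at most $C\|g\|_2$.

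Suppose first that $\tilde\chi=\chi$. Then $\tilde{\mathcal L}-\mathcal L=g\mathcal L$ with $g=\mu/\tilde\mu-1$. Write $\mathcal LP_t=\partial_tP_t$ and integrate by parts on $[0,\frac12]$:
$$
\tilde P_1-P_1=\tilde P_{1/2}\,gP_{1/2}-\tilde P_1g+\int_0^{1/2}(\tilde{\mathcal L}\tilde P_{1-t})\,gP_t\,dt+\int_{1/2}^1\tilde P_{1-t}\,g(\mathcal LP_t)\,dt .
$$
By Lemma 8, in each term $g$ is adjacent to an operator with a bounded kernel. Hence $\|p-\tilde p\|_2\le C\|g\|_2\le C\|\mu-\tilde\mu\|_2$.

Suppose next that $\tilde\mu=\mu$, and put $g=\tilde\chi-\chi$. Self-adjointness on $L^2(\mu)$ and integration by parts in space give
$$
\mu(\tilde P_1-P_1)=-\frac12\sum_{l=1}^d\int_0^1(\partial_l\tilde P_{1-t})^*\,g\,(\partial_lP_t)\,dt ,
$$
with adjoints taken in $L^2(dx)$. By the spectral theorem,
$$
\tfrac12\int\chi|\nabla P_tv|^2=\langle-\mathcal LP_tv,P_tv\rangle_{L^2(\mu)}\le t^{-1}\|v\|_{L^2(\mu)}^2 .
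$$
So $\|\partial_lP_t\|_{\rm op}\le Ct^{-1/2}$, and likewise for $\tilde P_t$.

One of $t$ and $1-t$ is at least $\frac12$, and the corresponding factor has a bounded kernel by Lemma 8. The integrand therefore has Hilbert–Schmidt norm at most $C\min(t,1-t)^{-1/2}\|g\|_2$. Integrating gives the claim. ∎

### Lower bound in Theorem 3

Let $m$ be the least $m_j\ge n^{d/(2s+d)}$. For $w\in\{-1,1\}^m$ put
$$
\mu_w=1+\delta m^{-s/d-1/2}\sum_bw_b\varphi_b .
$$
Then $\|\mu_w-1\|_{C^s}\le C\delta$. There are two choices of $\chi_w$:

* $\chi_w=\mu_w$ gives $dX=\nabla B\,dt+dW$ with $B=\frac12\log\mu_w$;
* $\chi_w=1$ gives $dX=\sigma\,dW$ with $\sigma^2=1/\mu_w$.

For small $\delta$, both choices are admissible and satisfy the norm bounds in Theorem 3. In either case, Lemma 9 gives
$$
\|p_w-p_{w'}\|_2^2\asymp\|\mu_w-\mu_{w'}\|_2^2=4\delta^2m^{-2s/d-1}\,\#\{b:w_b\ne w_b'\}.
$$
We have $m^{-2s/d-1}\le1/n$, and $\kappa\le p_w\le K$ by (F1). So Lemma 7 applies on the full cube, with weights $\omega_b=c\delta^2m^{-2s/d-1}$. They sum to $c\delta^2m^{-2s/d}\asymp n^{-2s/(2s+d)}$, which proves the lower bound. ∎
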